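\documentclass[11pt]{amsart}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\df}[1]{{\it #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[STACK AUTOMATON GROUPS]
{On groups whose word problem is solved by a nondeterministic stack automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} A finitely generated group whose word problem is accepted by a nondeterministic one--way stack automaton is virtually free. \end{abstract}

\maketitle

\section{Introduction.}

\noindent
The word problem of a finitely generated group is the language of words over its generators which represent the identity. It is accepted by a finite automaton exactly when the group is finite~\cite{An}, and by a pushdown automaton exactly when the group is virtually free~\cite{MS,Du}. One would like to know how far the memory of a pushdown automaton has to be strengthened before any other group appears.

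The classical first step is the one--way stack automaton of Ginsburg, Greibach and Harrison~\cite{GGH}. This machine pushes and pops at the top of its stack, but it may also move a pointer through the stack and read it as often as it likes. It can accept $\{ww\}$, $\{a^nb^nc^n\}$ and $\{a^{n^2}\}$. Aho's nested stack automata~\cite{Ah}, which accept the indexed languages, may in addition start new stacks inside old ones.

Gilman and Shapiro~\cite{GS} took up the question of whether such machines can solve the word problem of a group which is not virtually free. They showed that the answer is no under three assumptions: the machine is deterministic, it erases a bounded number of symbols between one input letter and the next, and the group is accessible. We answer the question for stack automata with none of these assumptions.

\begin{theorem}\label{main} The word problem of a finitely generated group is accepted by a nondeterministic one--way stack automaton if and only if the group is virtually free. \end{theorem}

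We do not settle the question for nested stack automata, and since~\cite{GS} allows nesting, neither theorem contains the other. The main gain here is nondeterminism. A deterministic machine which has followed a path to a distant vertex of the Cayley diagram is in a single configuration. By watching that configuration being erased, Gilman and Shapiro find a small set which every return path must meet. A nondeterministic machine can guess its whole input and write it on the stack before reading a letter. Each return path may then have its own configuration, and a different kind of argument is needed.

Other subclasses of the indexed languages have been studied in the same spirit. Ciobanu, Elder and Ferov~\cite{CEF} conjectured that groups with ET0L word problem are virtually free. Bishop, Elder, Evetts, Gallot and Levine~\cite{BE} proved that the word problem of $\Z$ is not EDT0L. Yuyama~\cite{Yu} proved that the word problem of $\Z^3$ is not a well--nested multiple context--free language, and he gives a recent account of the indexed question. None of these classes contains the stack languages, which are incomparable with ET0L~\cite{ESL} and need not be semilinear.

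Accessibility enters~\cite{GS} through the following geometric condition.

\begin{definition} A finitely generated group is \df{narrow} if there is a number $k$ with this property: given a ball $B$ in the Cayley diagram, for all but finitely many balls $B'$ of the same radius some set of at most $k$ vertices meets every path from $B$ to $B'$. \end{definition}

Gilman and Shapiro show that an accessible group is narrow if and only if it is virtually free, and they leave the inaccessible case open. The geometric part of our argument covers it.

\begin{theorem}\label{narrow} A finitely generated group is narrow if and only if it is virtually free. \end{theorem}

\noindent This is close to known characterizations by ends, tree width and separation; see~\cite{TW,Ant,HM}.

Here is the plan of the proof of Theorem~\ref{main}. In a group which is not virtually free there is a loop which a stack automaton cannot read without keeping its stack frozen for a long stretch (Lemma~\ref{longdive}). We insert many closed words at every vertex of this loop. If the machine moves a long way in the group while its pointer stays in some interval of a frozen stack, then it makes a comparable movement in the same interval at another time (Lemma~\ref{helper}). The inserted words are designed so that this second movement can come only from the same word or from another copy of it (Lemma~\ref{blocks}). They are arranged in an order which makes it impossible to pair off the copies (Lemma~\ref{colours}). To read an unpaired word, the machine must visit one cell of its stack at more group elements than it has states.

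Inserting hard words between the letters of another word is the method by which Greibach~\cite{Gr} showed that stack languages are not closed under substitution. There each inserted word must be checked by itself. A word problem constrains only the product, and most of our work goes into stopping different insertions from compensating for one another. Nested zigzags, and compensation within a common interval of time, are used for the Dyck language and for $\Z$ in~\cite{CV,BE}. Those arguments rely on the sign of an integer, which has no counterpart in a general group. Lemma~\ref{frames} is a simple form of Gilman's shrinking lemma~\cite{Gi}, and the idea of Lemma~\ref{position} is from~\cite{GS}.

\section{Preliminaries.}

\noindent
Throughout, $G$ is a group with a finite generating alphabet $\Sigma$ closed under formal inverses. The \df{value} of a word $w$ is the element of $G$ it represents, and the \df{norm} $\norm w$ is the distance from that element to $1$ in the word metric. A word of value $1$ is \df{closed}. A \df{factor} of a word means a particular occurrence of a block of consecutive letters, so it makes sense to call two factors disjoint. We write $B(g,r)$ for the closed ball of radius $r$ about $g$, and $[a,b]$ for an interval of integers.

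We use three standard combinatorial results.
\begin{enumerate}
\item Dickson's lemma: a subset of $\mathbb N^k$ has finitely many minimal elements.
\item Menger's theorem~\cite{Di}: if $X$ and $Y$ are sets of vertices in a finite graph, and no set of fewer than $k$ vertices meets every path from $X$ to $Y$, then there are $k$ disjoint paths from $X$ to $Y$.
\item The Lov\'asz local lemma~\cite{AS}: suppose finitely many events $\mathcal E$ are each determined by some members of a family of independent random variables, and have weights $w_{\mathcal E}\in(0,1)$. If $\Pr(\mathcal E)\le w_{\mathcal E}\prod(1-w_{\mathcal F})$ for every $\mathcal E$, the product being over the other events $\mathcal F$ which share a variable with $\mathcal E$, then with positive probability none of the events occurs.
\end{enumerate}

The next lemma is the only consequence we need of not being virtually free.

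\begin{lemma}\label{line} Suppose $G$ is not virtually free. There are a geodesic $\ell:\Z\to G$ with $\ell(0)=1$ and a function $\varphi$ with $\varphi(r)>r$ such that, for all integers $a$ and $r\ge0$, the vertices $\ell(a-r-1)$ and $\ell(a+r+1)$ are joined by a path in $B(\ell(a),\varphi(r))-B(\ell(a),r)$. \end{lemma}

\begin{proof} A finitely generated group quasi--isometric to a tree is virtually free~\cite[Theorem 20.45]{DK}. Manning~\cite[Theorem 4.6]{Ma} shows that a geodesic space is quasi--isometric to a tree if there is a constant $\Delta$ such that any two points have a midpoint which lies within $\Delta$ of every path between them. So for every $R$ there is, after translation, a geodesic segment through $1$ whose ends are joined by a path outside $B(1,R)$. For $r<R$ the two vertices of this segment at distance $r+1$ from $1$ are joined outside $B(1,r)$.

A subsequence of these segments converges to a geodesic $\ell$ such that $\ell(-r-1)$ and $\ell(r+1)$ are joined outside $B(1,r)$ for every $r$. As $B(\ell(a),r)\subseteq B(1,r+|a|)$, the vertices $\ell(a\pm(r+1))$ are joined outside $B(\ell(a),r)$. For fixed $r$ the triples $(\ell(a-r-1),\ell(a),\ell(a+r+1))$ fall into finitely many classes under translation, so the joining paths can be taken of bounded length. \end{proof}

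\section{Machines.}

\noindent
We describe automata by labeled graphs, as in~\cite{GS}. The memory of a stack automaton is a word $\sigma$ over a finite alphabet, called the \df{stack}, together with a \df{pointer} at a \df{height} $h$, where $0\le h\le|\sigma|$. The symbol under the pointer is the $h$th letter of $\sigma$, or $\e$ if $h=0$. The pointer is \df{at the top} if $h=|\sigma|$. Besides the identity $1$ there are four sorts of partial operation on the memory.
\begin{description}
\item[$P_x$] If the pointer is at the top, append $x$ to the stack and raise the pointer by one.
\item[$Q_x$] If the pointer is at the top and on the letter $x$, delete this letter and lower the pointer by one.
\item[$D_x$] If the pointer is on the letter $x$, lower it by one.
\item[$U_x$] If the pointer is on the symbol $x$ and not at the top, raise it by one.
\end{description}

\begin{definition} A \df{stack automaton} over $\Sigma$ is a finite directed graph whose edges are labeled by pairs consisting of an operation and an element of $\Sigma\cup\{\e\}$. Its vertices are called \df{states}; one is initial and some are final. A \df{configuration} is a triple $(p,\sigma,h)$ consisting of a state and a memory. A \df{move} follows an edge, performs its operation, which must be defined, and \df{reads} its letter. A \df{run} is a sequence of consecutive moves. A \df{successful computation} is a run from the initial state with empty stack to a final state with empty stack, and the word it reads is \df{accepted}. \end{definition}

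These are the nested stack automata of~\cite{GS} in which the memory tree never branches. Up to routine changes of convention they are the one--way stack automata of~\cite{GGH}. By adding states and one stack symbol we may assume that only moves with operation $1$ read letters, that every successful computation begins by pushing the new symbol and ends by popping it, and that in between the pointer stays at height at least $1$.

Let $\sigma$ have length $H\ge1$. A \df{$\sigma$--dive} is a run from $(p,\sigma,H)$ to $(p',\sigma,H)$ which begins by lowering the pointer and ends when the pointer first returns to height $H$. Its \df{kind} is $(p,p')$. The stack does not change during a dive, and the same moves can be made on any stack which begins with $\sigma$.

Each push in a successful computation creates a \df{cell} $\nu$. The moves after this push and before the matching pop form the \df{lifetime} of $\nu$. Let $\sigma$ be the stack just after the push and $x$ its last letter, and let $p$ and $p'$ be the states at the start and end of the lifetime. The computation falls into three parts.
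\begin{enumerate}
\item The \df{dives of $\nu$} are the $\sigma$--dives which begin whenever the pointer is lowered from $\nu$ by an operation $D_x$.
\item The \df{frame of $\nu$} is its lifetime with each dive replaced by a \df{slot} which records only the kind of that dive.
\item The \df{base of $\nu$} consists of $\sigma$ and the two runs before and after the lifetime.
\end{enumerate}
The frame and the base are said to have \df{type} $(p,p',x)$.

More generally, a frame of type $(p,p',x)$ is any sequence of moves and slots which leads from state $p$ to state $p'$, starts and ends with the pointer at the top on a cell containing $x$, never removes that cell or lowers the pointer from it, and has slots only when the pointer is on it. A slot changes the state according to its kind and does nothing else. A frame makes no reference to the stack below its cell. So we obtain a successful computation from any base, with stack $\sigma$ say, any frame of the same type, and any way of filling the slots with $\sigma$--dives of the right kinds.

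\begin{lemma}\label{frames} For each stack automaton there is a constant $C_0$ with the following property. For every frame $F$ there are a frame $F'$ of the same type, with at most $C_0$ moves and slots in all, and an injection from the slots of $F'$ to those of $F$ which preserves kinds. Any one slot of $F$ can be required to lie in the image. \end{lemma}

\begin{proof} Assign to each frame the vector which counts its slots of each kind. Consider the frames of a given type, and also, for each kind, the frames of that type which have a slot of that kind. By Dickson's lemma each of these finitely many families has finitely many minimal vectors. Fix a frame in the family for each minimal vector, and let $C_0$ bound the sizes of the frames so chosen. \end{proof}

\section{Group languages.}

\noindent
In this section we fix a stack automaton with $q$ states which accepts the word problem of $G$. The value and norm of a run are those of the word it reads. A configuration is \df{useful} if it occurs in a successful computation.

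\begin{lemma}\label{position} All runs from the initial configuration to a given useful configuration have the same value, which we call its \df{position}. A run from a useful configuration to itself has value $1$. Two dives of the same cell which have the same kind have the same value. \end{lemma}

\begin{proof} In each case one run may be substituted for another in a successful computation, and the words accepted before and after are both closed. \end{proof}

\begin{lemma}\label{bases} For each $s\ge0$ there is a number $f(s)$ such that any base, with stack $\sigma$, can be replaced by a base of the same type, with stack $\sigma'$, in such a way that
\begin{enumerate}
\item the new base reads at most $f(s)$ letters;
\item for every $\sigma$--dive $\delta$ there is a $\sigma'$--dive of the same kind and of norm at most $f(s)$, which has the same value as $\delta$ if $\norm\delta\le s$.
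\end{enumerate}
\end{lemma}

\begin{proof} Classify bases by their type, the set of kinds of $\sigma$--dives, and the set of pairs (kind, value) which come from $\sigma$--dives of norm at most $s$. There are finitely many classes. Choose one base in each class, and for that base one dive for each kind and each pair. \end{proof}

Let $\nu$ be a cell of height $H$ in a successful computation, and let $\nu_1,\dots,\nu_H=\nu$ be the cells on the stack when it is created. Suppose a nonempty factor $y$ of the input is read during a dive of $\nu$. Its \df{span} is the set of heights taken by the pointer from the reading of its first letter to the reading of its last. This is a subinterval of $[1,H-1]$. A \df{fold} is a part of a dive of $\nu$, not including the first or last move, which starts and ends in the same configuration. Finally, for each letter read outside the lifetime of $\nu$ we call two heights \df{disturbed}: the height of the pointer when the letter is read, and the largest $k$ such that the letter is read in the lifetime of $\nu_k$.

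\begin{lemma}\label{helper} There is an integer $C$, depending only on the automaton, with the following property. Let $y$ be read during a dive of $\nu$, with $\norm y>C$. In each of the two cases below there is a factor $y'$ of the input, disjoint from $y$, with
$$\spn(y')\subseteq\spn(y)\qquad\text{and}\qquad\norm{y'}\ge\norm y/C.$$
\begin{enumerate}
\item The span of $y$ contains no disturbed height. Then $y'$ is read during some dive of $\nu$.
\item The factor $y$ is read during a fold. Then $y'$ is read during the same fold.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\spn(y)=[i,j]$, and put $\lambda=\nu_i$ and $\mu=\nu_{j+1}$. Let $\alpha$ be the run from the first letter of $y$ to its last. It lies in a dive $\delta$ of $\mu$. Call a part of the given computation \df{confined} if it has no move in common with $\alpha$ and keeps the pointer in $[i,j]$.

In each case we shall find a closed word which is a product of $y$, boundedly many words read by confined runs in the place required, and boundedly many words of bounded norm. All bounds depend only on the automaton. It follows that $\norm y\le C'(1+\norm{y'})$ for some constant $C'$, where $y'$ is empty or is one of the words read by the confined runs. The lemma then holds with any integer $C\ge2C'$.

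(1) Shorten the frame of $\mu$ by Lemma~\ref{frames}, keeping the slot of $\delta$, and fill the slots with the corresponding dives. In each of these dives, whenever the pointer is twice at height $i$ in the same state, delete the moves in between. In $\delta$ do this separately before and after $\alpha$. Apart from $\alpha$ and from first and last moves, which read nothing, the dives of $\mu$ now consist of boundedly many confined runs and dives of $\lambda$.

The part of the lifetime of $\lambda$ which lies outside the lifetime of $\mu$ reads nothing, since no height in $[i,j]$ is disturbed. In particular the dives of $\lambda$ in this part have value $1$. Replace the base and all the dives of $\lambda$ according to Lemma~\ref{bases} with $s=0$. The dives just mentioned still have value $1$, so they can be ignored, and the word accepted by the new computation is a product of the form required. Each confined run which contributes to it lies either in a dive of $\nu$ or outside the lifetime of $\nu$. In the second case it reads nothing, again because no height in $[i,j]$ is disturbed.

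(2) Write the fold as $\beta_1\alpha\beta_2$, so that $\alpha\beta_2\beta_1$ is also a run from a configuration to itself. Cut $\beta_2\beta_1$ at every visit of the pointer to height $i$ or $j$, and delete the pieces between repetitions of a configuration. At most $2q+1$ pieces remain. Each is a dive of $\lambda$, or a product of at most two confined parts of the fold, or an \df{ascent}, by which we mean a run which raises the pointer from height $j$ and ends when it first returns. Let $\beta$ be the product of these pieces.

We need to shorten the ascents. Given a frame and one of its slots, let $\mathcal P$ be the set of pairs of states $(p,p')$ such that, with the stack as it stands at that slot, the machine can go from the cell of the frame in state $p$ to the same cell in state $p'$ without going below it or changing the stack. Classify frames with a distinguished slot by their type, the set of kinds of their slots, the kind of the distinguished slot, and $\mathcal P$. There are finitely many classes. Choose a representative of each, and for that representative a run for each pair in $\mathcal P$.

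Replace the frame of $\mu$, with the slot of $\delta$ distinguished, by the representative of its class. Fill the distinguished slot with $\delta$, and the other slots with any dives of $\mu$ of the right kinds. Then replace the base and the dives of $\lambda$ according to Lemma~\ref{bases} with $s=0$. The result is a successful computation which still performs $\alpha$ in the distinguished slot. From the configuration at the start of $\alpha$ the machine can now perform $\alpha\beta$, with each dive of $\lambda$ and each ascent in $\beta$ replaced by one of bounded norm between the same states. This run returns to its starting configuration, so by Lemma~\ref{position} it reads a closed word, and that word has the form required. \end{proof}

The next lemma shows that long dives cannot be avoided.

\begin{lemma}\label{longdive} Suppose $G$ is not virtually free, and let $L\ge1$. There are words $u_1,u_2$ and letters $a_1,\dots,a_k$, with $u_1a_1\cdots a_ku_2$ closed, which have the following property. Let $g_0,\dots,g_k$ be nonempty closed words all of whose prefixes have norm at most $L$, and put
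$$v=g_0a_1g_1\cdots a_kg_k.$$
Then every successful computation on $u_1vu_2$ has a cell whose lifetime reads all of $v$, and one of whose dives reads all of some $g_i$. \end{lemma}

\begin{proof} Put $s_0=2L+1$ and $s_{i+1}=4s_i+2f(s_i)$, and choose an integer $R>L+(C_0+1)s_{q^2+2}$. With $\ell$ as in Lemma~\ref{line}, let $u_1$ label $\ell$ from $\ell(0)$ to $\ell(R)$ and let $u_2$ label it from $\ell(-R)$ to $\ell(0)$. Let $a_1\cdots a_k$ label a path from $\ell(R)$ to $\ell(-R)$ outside $B(1,R-1)$.

Let $\nu$ be the highest cell whose lifetime reads all of $v$, and suppose that none of its dives reads all of any $g_i$. A factor of $v$ read during one of these dives then contains at most one of the letters $a_i$, so it has norm at most $s_0$.

The lifetime of $\nu$ is a product of runs which start and end with the pointer at the top and on $\nu$. Each is a single move, a dive, or the creation, lifetime and removal of a higher cell, and none reads all of $v$. So at some moment during the reading of $v$ the pointer is at the top and on $\nu$. The position of this configuration is at distance at least $R-L$ from $1$. The part of the frame of $\nu$ up to that moment is itself a frame. Shortening it by Lemma~\ref{frames} gives another run to the same configuration, and hence
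$$R-L\le(C_0+1)\max(X\cup\{1\}),$$
where $X$ consists of the norms of the dives of $\nu$ and the number of letters read by its base. Thus $\max X>s_{q^2+2}$. By Lemma~\ref{position} the set $X$ has at most $q^2+1$ elements. So there is an $i\le q^2+1$ such that no element of $X$ lies in $(s,s']$, where $s=s_i$ and $s'=s_{i+1}$.

Write the input as $c_1w_1ww_2c_2$. Here $c_1$ and $c_2$ are read by the base of $\nu$, the words $w_1,w,w_2$ are products of \df{items}, meaning single letters read by the frame and words read by dives, and $w$ is the product of the items which lie within $v$. Then $v=y_1wy_2$, where each of $y_1,y_2$ is empty or is read during a dive. The word
$$z=w_2c_2c_1w_1=y_2u_2u_1y_1$$
has norm at least $2R-2s_0$, because $u_2u_1$ is a geodesic. Let $S$ be the length of $c_1c_2$ plus the sum of the norms of the items in $w_1$ and $w_2$. Then $S\le2R+2s_0$.

Now replace the base and the dives of $\nu$ according to Lemma~\ref{bases} with parameter $s$. Every item of norm at most $s$ keeps its value. This includes all the items of $w$. The new input is closed, so $z$ keeps its value too. Every other item goes from norm greater than $s'$ to norm at most $f(s)$, and the new base reads at most $f(s)$ letters. Since $\max X>s'$, the sum $S$ decreases by more than $s'-2f(s)=4s\ge4s_0$. The new sum is thus less than $2R-2s_0$. But it is an upper bound for $\norm z$, which is a contradiction. \end{proof}

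\section{Proof of Theorem~\ref{narrow}}

\noindent
It is observed in the introduction of~\cite{GS} that virtually free groups are narrow. The converse follows from the next lemma, because for every $b$ a set which meets all paths from $B(\ell(0),\rho)$ to $B(\ell(b),\rho)$ has at least $k$ elements.

\begin{lemma}\label{strands} Suppose $G$ is not virtually free, and let $\ell$ be as in Lemma~\ref{line}. For every $k$ there is an integer $\rho$ such that for all $a\le b$ the $\rho$--neighborhood of $\ell[a,b]$ contains $k$ disjoint simple paths from $B(\ell(a),\rho)$ to $B(\ell(b),\rho)$. Each of them passes within $3\rho+1$ of every vertex of $\ell[a,b]$. \end{lemma}

\begin{proof} We may take $\varphi$ to have integer values. Put $r_0=0$, $r_{i+1}=2\varphi(r_i)+2$ and $\rho=r_{k^2}$. Let $S$ be a set of fewer than $k$ vertices. For some $i<k^2$ no distance between points of $S$ lies in $(r_i,r_{i+1}]$. Then $S$ falls into clusters of diameter at most $r_i$ which are more than $r_{i+1}$ apart.

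In each cluster which meets $\ell$ choose a vertex $\ell(x)$, and replace the segment $\ell[x-r_i-1,x+r_i+1]$ by a path in $B(\ell(x),\varphi(r_i))-B(\ell(x),r_i)$. These segments are disjoint, and the resulting infinite path avoids $S$. Enlarge $[a,b]$ to include any replaced segment which it meets. The corresponding part of the new path joins the two balls within the $\rho$--neighborhood of $\ell[a,b]$. So Menger's theorem gives $k$ disjoint paths.

Assign to each vertex of one of these paths a point of $[a,b]$ whose image is within $\rho$ of it, assigning $a$ and $b$ to the ends. Adjacent vertices receive points at most $2\rho+1$ apart, and the last assertion follows. \end{proof}

\section{Test words.}

\noindent
This section does not involve the automaton. We first construct the closed words to be inserted, which we call \df{blocks}, and then choose the order in which to insert them.

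\begin{lemma}\label{blocks} Suppose $G$ is not virtually free, and let $C,K,N,t$ be positive integers. There are closed words $b_1,\dots,b_t$, in each of which at most four prefixes have any given value, and certain nonempty factors of these words, called \df{zones}, with depths $0,\dots,N$. The zones of depth $0$ are the words themselves. Each zone $Z$ of depth $d<N$ contains zones of depth $d+1$, called its \df{children}. For each such $Z$ there are a number $r>C$ and a set of $V$ \df{marked} letters in $b_1,\dots,b_t$, including the first and last letter of each word, such that
\begin{enumerate}
\item $Z$ has more than $N(K+1)(V+1)$ disjoint factors of norm at least $r$;
\item every factor of $Z$ of norm at least $r/C$ contains a child of $Z$;
\item every factor of one of the words $b_c$ which has norm at least $r/C$ and contains no marked letter lies in $Z$.
\end{enumerate}
\end{lemma}

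\begin{proof} We construct closed paths on the real line and then copy them into the group.

Begin with $t$ paths of length zero at the origin, and call the single point of each a \df{site} of depth $0$. Paths are parametrized by arc length, and all points on them are chosen at rational parameters. As long as a site remains, pick one, of depth $d$ say, and carry out the following stage.
\begin{enumerate}
\item[(a)] Choose a rational $r_0>0$ which is at most $1/(100C)$ times the number chosen at the previous stage, if there was one.
\item[(b)] On the $t$ paths as they now stand choose finitely many \df{marks}, including the given site and all endpoints, which cut the paths into pieces of length at most $r_0/(4C)$. Let $V_0$ be the number of marks.
\item[(c)] At the site insert a path which goes a distance $2r_0$ to the right and back again, more than $N(K+1)(4V_0+1)$ times. The site is now used up.
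\item[(d)] If $d<N$, choose finitely many sites of depth $d+1$ on the inserted path, not at its ends or turning points, which cut it into pieces of length at most $r_0/(4C)$.
\end{enumerate}
When a path is inserted at a mark of this or an earlier stage, both its ends become marks of that stage. So each stage ends up with at most $2V_0$ marks. The process stops, since depths are bounded.

The zone $Z$ created at a stage consists of the inserted path together with everything inserted into it later. Its children are the zones created at its sites. Fix a stage with $d<N$. Deleting all later insertions collapses each point of the finished paths to a point at distance at most
$$2r_0\sum_{i\ge1}(100C)^{-i}<r_0/(40C)$$
from it. Call the distance between the ends of a subpath its \df{displacement}. A subpath of displacement at least $r_0/(2C)$ collapses to a path longer than $r_0/(4C)$. Therefore:
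\begin{enumerate}
\item[$(*)$] Such a subpath contains a child of $Z$ if it lies in $Z$, and has a mark of this stage in its interior if it lies outside $Z$.
\end{enumerate}

Rescale so that all the chosen points and turning points occur at integer parameters and every $r_0$ is at least $20C$. Each path becomes a closed walk on $\Z$ with steps $\pm1$. Let $e$ bound the number of steps in each walk. Take $\rho$ from Lemma~\ref{strands} with $k=e$, and put $\Delta=6\rho+3$ and $E=(e+1)\Delta$. For each edge $\{x,x+1\}$ of $\Z$ choose $e$ disjoint paths along $\ell[Ex,E(x+1)+e\Delta]$ as in that lemma, and call them the \df{strands} of the edge. A vertex of $G$ lies on strands of at most two edges.

Let $x_0,\dots,x_m=x_0$ be one of the walks. Put $z_j=\ell(Ex_j+j\Delta)$ for $j<m$, and $z_m=z_0$. The vertices $z_0,\dots,z_{m-1}$ are at least $\Delta$ apart. To copy the $j$th step, go from $z_{j-1}$ by a geodesic of length at most $3\rho+1$ to the $j$th strand of the edge $\{x_{j-1},x_j\}$, follow that strand, and leave it by a geodesic of length at most $3\rho+1$ to $z_j$. The word $b_c$ is the label of the closed path obtained from the $c$th walk. Any vertex lies on at most two of the strands used and on at most two of the short geodesics, so it is the value of at most four prefixes.

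The zones of $b_c$ are the factors which copy the zones of the walk. Given a zone $Z$ of depth less than $N$, put $r=Er_0$, and mark the letters adjacent to the vertices $z_j$ which correspond to marks of its stage. Then $V\le4V_0$, and the first and last letters of $Z$ and of every $b_c$ are marked.

The copy of a step has diameter at most $2E$. So if the whole steps contained in a factor $y$ form a subwalk of displacement $d'$, where $d'=0$ if there are none, then
$$\bigl|\,\norm y-Ed'\,\bigr|\le5E.$$
The rightward trips in (c) now give (1). If $\norm y\ge r/C$, then $d'\ge r_0/C-5\ge r_0/(2C)$, so $(*)$ gives (2). A factor with no marked letter either lies in $Z$ or is disjoint from it, so $(*)$ also gives (3). \end{proof}

Fix a positive integer $\kappa$ and put $K=24\kappa$. A \df{layout} in $[1,T]$ consists of the following data.
\begin{enumerate}
\item A list of subintervals $I_1,\dots,I_m$ of $[1,T]$, with $m\le\kappa$.
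\item One \df{unit} for each pair $(i,a)$ with $a\in I_i$. We call $a$ the \df{place} of the unit.
\item For each unit an interval of integers, its \df{span}. No integer lies in more than $\kappa$ spans, and units at consecutive places of the same $I_i$ have intersecting spans.
\end{enumerate}
The \df{size} $n$ of the layout is the number of units. Distinct units are \df{neighbors} if their spans intersect. If the units are ordered by the left ends of their spans, each has fewer than $\kappa$ earlier neighbors. Consequently fewer than $n/12$ units have more than $K$ neighbors.

\begin{lemma}\label{colours} There is a number $t$, depending only on $\kappa$, with the following property. For every $k$ and all sufficiently large $n_0$, the places in $[1,T]$, where $T=(k+1)n_0$, can be colored with $t$ colors so that the following holds for every layout with $m=1$ or $n\ge n_0$. Let $Y$ be a set of at least $n/6$ units, each of which has at most $K$ neighbors and shares its place with no other unit. Then some unit in $Y$ differs in color from all its neighbors. \end{lemma}

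\begin{proof} Fix the list $I_1,\dots,I_m$. We first bound the number of possible neighbor relations. Order the units by the left ends of their spans. Each earlier neighbor of a unit is either the unit just before it in this order or an earlier neighbor of that unit. So the earlier neighbors can be specified in at most $2^\kappa$ ways at each step. In at most $\kappa^2$ ways we can also specify which earlier neighbor, if any, immediately precedes the unit in its interval $I_i$, and which immediately follows it. These data arrange the units in $m$ chains, which can be matched with the intervals in at most $\kappa!$ ways. Hence there are at most $\Lambda^n$ relations, where $\Lambda=2^\kappa\kappa^2\kappa!$.

Let $t=(32K\Lambda)^{12}$, and color the places independently and uniformly. Suppose the conclusion fails for our list. Then there are a relation, a set $Y$, and a choice of one neighbor for each unit in $Y$, such that every unit in $Y$ has the color of its chosen neighbor. There are at most $(2K\Lambda)^n$ such choices. For each of them the required equalities form a graph on the places with at least $n/6$ vertices which are not isolated. A spanning forest of this graph has at least $n/12$ edges, so the equalities hold with probability at most $t^{-n/12}$. Thus failure for our list has probability at most $16^{-n}$, and it depends on the colors of at most $n$ places.

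Give this event the weight $8^{-n}$. Among the events which involve a given place, those with $m=1$ have total weight at most $\sum_n n8^{-n}<1/4$. The others have total weight at most $\kappa T^{2\kappa}8^{-n_0}$, which is less than $1/4$ for large $n_0$. So for an event of size $n$ the product in the local lemma is at least $2^{-n}$, and the local lemma applies. \end{proof}

\section{Proof of Theorem~\ref{main}}

\noindent
The word problem of a virtually free group is accepted by a pushdown automaton~\cite{MS}, and hence by a stack automaton. For the converse, suppose that $G$ is not virtually free and that its word problem is accepted by a stack automaton with $q$ states.

We choose a word to give it. Take $C_0$ and $C$ from Lemmas~\ref{frames} and~\ref{helper}, and put
$$\kappa=3qC_0,\qquad K=24\kappa,\qquad N=8q.$$
Take $t$ from Lemma~\ref{colours}, then blocks $b_1,\dots,b_t$ from Lemma~\ref{blocks}, and then $u_1,u_2,a_1,\dots,a_k$ from Lemma~\ref{longdive} with $L$ the greatest length of a block. Finally take $n_0\ge24\kappa|u_1u_2|$ large enough for Lemma~\ref{colours}, and let $c(1),\dots,c(T)$ be the coloring it provides. Cut the sequence $b_{c(1)},\dots,b_{c(T)}$ into $k+1$ consecutive groups of $n_0$ blocks, let $g_0,\dots,g_k$ be their products, and put
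$$v=g_0a_1g_1\cdots a_kg_k.$$
A \df{section} of $v$ is one of these $T$ blocks together with the letter $a_i$ which follows it, if there is one.

The word $u_1vu_2$ is closed, so it has a successful computation. Let $\nu$ be the cell given by Lemma~\ref{longdive}. Shorten its frame by Lemma~\ref{frames}, keeping the slot of a dive which reads all of some $g_i$, and fill the slots with the corresponding dives. From now on we work with this new successful computation. In it $\nu$ has at most $C_0$ dives, they read disjoint factors of $u_1vu_2$, and every letter read outside the lifetime of $\nu$ belongs to $u_1$ or $u_2$.

For each dive which reads letters of $v$, consider the run from the first such letter to the last. We select a family $\mathcal R$ of runs as follows.
\begin{description}
\item[Case 1] None of these runs contains a fold which reads a whole section. Let $\mathcal R$ consist of all of them.
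\item[Case 2] Otherwise let $\mathcal R$ consist of a single such fold with as few moves as possible.
\end{description}
Cut each run in $\mathcal R$ into consecutive units, one for each section of which it reads some letters. The place of a unit is the number of its section, and its span is the set of heights taken by the pointer during it. A unit is \df{whole} if it reads its entire section.

If a configuration occurs in two units of one run which are not adjacent, the moves in between form a fold which reads a whole section. In Case~1 this is impossible. In Case~2 it can happen only for the first and last units, by minimality. So a configuration occurs in at most three units of each run. The stack is constant during a run, so at most $q$ of its configurations have any given height. Hence a height lies in at most $\kappa$ spans, and the units form a layout. Its size $n$ is at least $n_0$ in Case~1, while in Case~2 it has $m=1$.

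In either case at least $n/3$ units are whole, since only the first and last unit of a run can fail to be, and since in Case~2 at least one unit is whole. A whole unit shares its place with no other. In Case~1 call a height \df{bad} if it is disturbed or if some letter of $u_1$ or $u_2$ is read at that height. There are at most $2|u_1u_2|$ bad heights, so at most $n/12$ units have a bad height in their span. In Case~2 no height is called bad. In both cases, then, at least $n/6$ whole units have at most $K$ neighbors and no bad height in their span. By Lemma~\ref{colours} one of them, say $U$, differs in color from all its neighbors. Let $b$ be the block read by $U$. We make two claims about it.

\medskip\noindent
{\it Claim 1. No height lies in the spans of more than $N$ disjoint factors of $b$.}

At most $q$ configurations of $U$ have a given height $h$, and by Lemma~\ref{position} each has a single position in $G$. At most four prefixes of $b$ have any given value. So at the moments when the pointer is at height $h$, the part of $b$ read so far is one of at most $4q$ prefixes. If $h$ is in the span of a factor, one of these prefixes ends inside that factor or at one of its ends. Each prefix serves in this way for at most two disjoint factors. This proves the claim.

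\medskip\noindent
{\it Claim 2. Every zone $Z$ of $b$ of depth less than $N$ has a factor $y$ and a child $Z'$, disjoint from $y$, with $\spn(Z')\subseteq\spn(y)$.}

Let $r$, $V$ and the marked letters be those which Lemma~\ref{blocks} associates with $Z$. In $U$ and its neighbors consider the letters which are marked in their blocks or are among the $a_i$. There are at most $(K+1)(V+1)$ of them. By Claim~1 and part~(1) of Lemma~\ref{blocks}, $Z$ has a factor $y$ of norm at least $r$ whose span contains none of the heights at which these letters are read.

Apply part~(1) or~(2) of Lemma~\ref{helper}, according to the case. We obtain a factor $y'$, disjoint from $y$, with $\spn(y')\subseteq\spn(y)$ and $\norm{y'}\ge r/C$. It is read by a run in $\mathcal R$. In Case~1 this is because its span contains no bad height, so that it contains no letter of $u_1$ or $u_2$.

Every letter of $y'$ is read at a height in the span of $U$, and so belongs to $U$ or to a neighbor of $U$. By the choice of $y$, none of these letters is marked or is one of the $a_i$. Thus $y'$ lies within a single block and contains no marked letter. No neighbor of $U$ has the color of $U$, so part~(3) of Lemma~\ref{blocks} shows that $y'$ lies in $Z$ itself. By part~(2) it contains a child $Z'$ of $Z$. This proves the claim.

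\medskip
Starting from $Z_0=b$, use Claim~2 to choose factors $y_i$ of $Z_i$ and children $Z_{i+1}$ for $0\le i<N$. The $N+1$ factors $y_0,\dots,y_{N-1},Z_N$ are pairwise disjoint, and
$$\spn(y_0)\supseteq\spn(y_1)\supseteq\dots\supseteq\spn(y_{N-1})\supseteq\spn(Z_N).$$
Any height in the last span contradicts Claim~1. This completes the proof.

\medskip
The absence of nesting was used through the fact that the memory is frozen during a dive, so that only $q$ configurations have any given height. A nested stack automaton can start a new stack in the middle of a dive and read an inserted word with it. For that reason the argument does not extend to all indexed languages as it stands.

\end{document}
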